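# A short proof of the uniform convergence of Padé and AAK-type approximants to rational perturbations of Cauchy integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yattselev proved strong asymptotics, and hence locally uniform convergence, for multipoint Padé and $L^p$-meromorphic approximants to a complex Cauchy integral over a segment plus a rational function. We give a self-contained proof. One identity between Fourier coefficients shows that the rescaled denominators and remainders form normal families, and Szegő factorization identifies their limits. No potential theory or spectral theory of Toeplitz and Hankel operators is needed. The proof covers every density whose modulus satisfies the Szegő condition and whose argument is continuous (and of bounded variation, in the meromorphic case).

## 1. Results

Let $I=[c,d]$, let $\omega$ be the arcsine distribution on $I$, and let
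$$f(z)=\int\frac{d\mu(t)}{z-t}+\frac{P(z)}{Q(z)},\qquad d\mu=\dot\mu\,d\omega .$$
Here $P,Q$ are coprime, $Q$ is monic, and $\deg P<\deg Q=m$. The case $Q=1$, $P=0$ is allowed. The zero set $Z$ of $Q$ is disjoint from $I$. Put $K=I\cup Z$, $\Omega=\overline{\mathbb C}\setminus I$ and $\Omega_f=\overline{\mathbb C}\setminus K$. We assume throughout:

**(H)** $\dot\mu=|\dot\mu|e^{i\theta}$, where $|\dot\mu|,\ \log|\dot\mu|\in L^1(\omega)$ and $\theta$ is real and continuous on $I$.

Let $y(z)=\sqrt{(z-c)(z-d)}\sim z$ at infinity. Let $\psi:\Omega\to\mathbb D$ be the inverse of
$$J(\zeta)=\tfrac{c+d}2+\tfrac{d-c}4(\zeta+\zeta^{-1}).$$
The Szegő function of a density $h$ satisfying (H) is
$$S[h](z)=\exp\Big(\frac{y(z)}2\int\frac{\log h(t)}{z-t}\,d\omega(t)\Big).$$
The choice of continuous argument affects only its sign.

### Padé approximants

Let $\mathcal E_n\subset\Omega_f$ be a multiset of $2n$ nodes, and let $v_n$ be a polynomial whose zeros are the finite nodes. The Padé approximant is $\Pi_n=p_n/q_n$, where $\deg p_n,\deg q_n\le n$, $q_n\not\equiv0$, and $(q_nf-p_n)/v_n$ is holomorphic in $\Omega_f$ and $O(z^{-n-1})$ at infinity. Our condition on the nodes is:

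**(N)** For large $n$ the nodes avoid a fixed neighbourhood of $K$, and there are permutations $\Delta_n$ of $\mathcal E_n$ with $\sum_{e\in\mathcal E_n}|\psi(\bar e)-\psi(\Delta_ne)|=O(1)$.

Counting multiplicities, set
$$r_n=\prod_{e\in\mathcal E_n}\frac{\psi-\psi(e)}{1-\psi(e)\psi},\qquad r=\prod_{Q(\eta)=0}\frac{\psi-\psi(\eta)}{1-\psi(\eta)\psi}.$$

**Theorem A.** *Assume* (H) *and* (N).

(a) *Locally uniformly in $\Omega_f$,*
$$f-\Pi_n=(2+o(1))\,\frac{S[\dot\mu]^2\,r_n}{y\,r^2}\longrightarrow0 .$$

(b) *For large $n$, $\deg q_n=n$. A zero $\eta$ of $Q$ of multiplicity $k$ attracts exactly $k$ zeros of $q_n$. For a constant $C_\eta\neq0$, they can be numbered so that*
$$\eta_{j,n}=\eta+(1+o(1))\,(C_\eta r_n(\eta))^{1/k}e^{2\pi ij/k},\qquad j=1,\dots,k .$$
*The remaining $n-m$ zeros of $q_n$ tend to $I$.*

### Meromorphic approximants

Now let $K\subset\mathbb D$, $2\le p\le\infty$ and $1/p+1/p'=1/2$. For a polynomial $q$ put $\tilde q(z)=z^{\deg q}\overline{q(1/\bar z)}$. Let $\mathbb P_\pm$ be the projections onto the nonnegative and the negative frequencies on the unit circle $\mathbb T$. Define $\mathcal Hx=\mathbb P_-(fx)$ for $x\in H^{p'}$.

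We use the definition of critical points from [BS, Y]. Let $u=b_nw_n$ have norm one in $H^{p'}$. Here $b_n=q_n/\tilde q_n$, with $q_n$ monic of degree $n$ and all its zeros in $\mathbb D$. The factor $w_n$ is outer with $w_n(0)>0$, and $w_n=1$ if $p=2$. Put $\sigma_n=\|\mathcal Hu\|_2$. Then $g_n=\mathbb P_+(fu)/u$ is a *critical point of order $n$* if
$$\mathcal H^*\mathcal Hu=\sigma_n^2\,\mathbb P_+(|u|^{p'-2}u)\quad(p>2),\qquad \mathcal H^*\mathcal Hu=\mathbb P_+(|\mathcal Hu|^2u)\quad(p=2).\tag{1}$$
It is *irreducible* if it has exactly $n$ poles in $\mathbb D$. Best $L^p(\mathbb T)$ approximants with at most $n$ poles are irreducible critical points, along a subsequence of $n$ if $p=\infty$ [BS].

A star on a set denotes its reflection in $\mathbb T$. Let $\varphi$ map $\mathbb D\setminus I$ conformally onto $\{\rho<|\varphi|<1\}$ with $\varphi(1)=1$, and extend it by reflection to $\Omega\cap\Omega^*$. Then $\varphi(\bar z)=\overline{\varphi(z)}$, and the boundary values on the two sides of $I$ satisfy $\varphi_+\varphi_-=\rho^2$. The Green equilibrium distribution $\omega_G$ on $I$ is the image of normalized arc length on $|\varphi|=\rho$. Put
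$$N=n-m,\quad b=Q/\tilde Q,\quad \tilde y=\sqrt{(1-cz)(1-dz)},\quad \tau=\|1/y\|_{L^2(\mathbb T)}^{-1},\quad w=(\tau/\tilde y)^{2/p'},$$
where $\tilde y(0)=1$ and $\mathbb T$ has total mass one. Thus $w=1$ if $p=2$.

**Theorem B.** *Assume* (H)*, with $\theta$ of bounded variation. There are a zero-free holomorphic function $D$ in $\Omega\cap\Omega^*$ and a constant $\mathcal M$ such that $D$ has modulus one and winding number zero on $\mathbb T$,*
$$\mathcal M D_+D_-=b^2w\dot\mu\ \text{ a.e. on }I,\qquad |\mathcal M|=\exp\int\log|b^2w\dot\mu|\,d\omega_G,\tag{2}$$
*and the following hold for every sequence of irreducible critical points $g_n$ with $n\to\infty$.*

(a) *If $p>2$, then $w_n^{p'/2}=(\tau+o(1))/\tilde y+l_n/\tilde Q$, with $o(1)$ locally uniform in $\Omega^*$. The polynomials $l_n$ have degree less than $m$, tend to zero, and are coprime with $\tilde Q$ for large $n$.*

(b) *$b_n=(1+o(1))\,b\varphi^N/D$ locally uniformly in $\Omega_f\cap\Omega_f^*$.*

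(c) *$\|f-g_n\|_p=\sigma_n=(2|\mathcal M|/\tau+o(1))\rho^{2N}$, and locally uniformly in $\overline{\mathbb D}\setminus K$,*
$$f-g_n=\frac{2\mathcal M+o(1)}{wy}\Big(\frac\rho\varphi\Big)^{2N}\frac{D^2}{b^2}\longrightarrow0 .$$

(d) *Theorem* A(b) *holds for the zeros of $q_n$, with $(\rho/\varphi(\eta))^{2N}$ in place of $r_n(\eta)$.*

*If $\theta$ is Dini-continuous, then $|D_\pm|^2/|\dot\mu|$ is essentially bounded above and away from zero on $I$.*

### Earlier work and what is new

For positive Szegő measures, Gonchar [G] treated classical Padé approximants with a rational summand. Meromorphic approximants to Markov functions were treated in [BSW, BPS]. For recent results on positive varying weights, see [DY].

For complex densities and $Q=1$, Magnus [M] proved convergence of classical Padé approximants when the modulus is positive almost everywhere and the argument is continuous. Baratchart and Yattselev obtained multipoint strong asymptotics for Dini-continuous densities with weak zeros [BY1] and for smooth Jacobi-type densities [BY4]. Gonchar and Suetin [GS] allowed a rational summand for classical approximants and analytic densities.

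The result reproved here is [Y, Theorems 1–6]. It concerns
$$\dot\mu=h\,|t-c|^{\alpha_c}|t-d|^{\alpha_d}\prod_x|t-x|^{2\alpha_x},$$
where $h$ is Dini-continuous and zero-free with argument of bounded variation, the product is finite, and all the $\alpha$'s lie in $[0,1/2)$. The interior zeros $x$ must satisfy further smallness conditions, and they are excluded when $p>2$. These densities satisfy (H), and the admissible schemes of [Y] satisfy (N). Theorem A gives Theorems 5–6 of [Y], where $S[\dot\mu]^2$ is written $G_{\dot\mu}S_{\dot\mu}^2$. Theorem B gives Theorems 1–4, with $D_n=D$.

The proof in [Y] is the only proof of the full result that I know. It first uses the potential-theoretic results of [BY2, BY3] to show that the poles of $f$ attract zeros of $q_n$. It then moves those zeros into the weight and applies the operator-theoretic asymptotics of [BY1].

Here Proposition 1 replaces both stages, and attraction of poles follows from a single congruence. The a priori facts about critical points are proved in Section 4. No result from the papers just cited is used in the proofs. The argument also gives three improvements over [Y]:

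- The modulus needs only the Szegő condition, so zeros of any finite order are allowed, for every $p$.
- Padé approximation needs neither Dini continuity nor bounded variation.
- A single function $D$ replaces the normal family $D_n$.

**Two corrections.** Two details of Theorem 2 in the arXiv version of [Y] need amending, and Theorem B states the amended forms.

1. The pointwise error formula there has $|\mathcal M|$ in place of $\mathcal M$. A phase is necessary. Replacing $f$ by $-f$ preserves $b_n$, $w_n$ and $|\mathcal M|$, but changes the sign of $(f-g_n)b_n^2$.
2. The moduli $|D_n^\pm|$ are said there to be bounded away from zero. By the identity $|\mathcal M D_n^+D_n^-|=|b^2w\dot\mu|$, also stated in [Y], this must be understood relative to $|\dot\mu|^{1/2}$ when $\dot\mu$ vanishes. For the zero-free densities of [Y], Theorem B gives the literal bounds on $I$, and by reflection on $I^*$.

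**Borrowed ideas.** Passing to a boundary problem on the circle is classical; see [BY1] and its references. Correcting a phase by a fixed polynomial, and the angle count in Lemma 4, come from [BKT, BY3]. Lemmas 2 and 3 reprove facts from [BS, BY3]. The rescaling near the poles comes from [GS], and the Szegő function of a condenser from [BSW, Y].

## 2. Preliminaries

Write $\langle F\rangle$ for the mean of $F$ over $\mathbb T$, and $[F]_j$ for its $j$-th Laurent coefficient at $0$. Put
$$\check F(z)=F(1/z),\qquad F^\#(z)=\overline{F(\bar z)},\qquad F^\flat(z)=z^{-1}\overline{F(1/\bar z)} .$$
Constants $C$ do not depend on $n$, and $n$ is always large.

Besides basic function theory we use three classical facts. For the first two, see [Ga, Chapters II–III].

- **Smirnov.** The quotient of an $H^1$ function by an outer function lies in $H^1$ if its boundary values are integrable.
- **Conjugate functions.** Let $\vartheta$ be real and continuous on $\mathbb T$, with conjugate $\tilde\vartheta$. Then $e^{|\tilde\vartheta|}\in L^1$ (Zygmund). If $\vartheta$ is Dini-continuous, then $\tilde\vartheta$ is continuous.
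- **Banach.** The total variation of a continuous real function $\vartheta$ on a segment equals $\int_{\mathbb R}\#\vartheta^{-1}(\beta)\,d\beta$.

In this section and the next, functions of $z$ are regarded as functions of $\zeta$ through $z=J(\zeta)$. A function $h$ on $I$ then becomes a function on $\mathbb T$ with $\check h=h$ and $\langle h\rangle=\int h\,d\omega$. For $|\zeta|<1=|\xi|$,
$$\frac{y(J(\zeta))}{J(\zeta)-J(\xi)}=\frac{1-\zeta^2}{(1-\zeta\xi)(1-\zeta/\xi)}=\sum_{j\in\mathbb Z}\zeta^{|j|}\xi^j.\tag{3}$$
So $2\log S[h]$ is the Herglotz integral of $\log h$. Hence $S=S[h]$ is outer, and with $\vartheta=\arg h$,
$$S\check S=h,\qquad |S|^2=|h|e^{-\tilde\vartheta}\qquad\text{a.e. on }\mathbb T.\tag{4}$$
In particular, $S[h]\in H^2$ if $h\geq 0$, or if $h$ is continuous and zero-free.

Put
$$V_n=\prod_{e\in\mathcal E_n}(1-\psi(e)\zeta),\qquad U=\prod_{Q(\eta)=0}(1-\psi(\eta)\zeta),\qquad \Phi_n=V_n^\#/V_n .$$
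For $\alpha\ne0$, the function $J(\zeta)-J(\alpha)$ is a constant multiple of $(1-\alpha\zeta)(1-\alpha/\zeta)$. Therefore $v_n$ is a constant multiple of $V_n\check V_n$, and $Q=\kappa_0U\check U$ with $\kappa_0\neq0$. Also
$$r=\frac{\zeta^m\check U}U,\qquad r_n=\frac{\zeta^{2n}\check V_n}{V_n}=\Phi_n\prod_{e\in\mathcal E_n}\frac{\zeta-\psi(e)}{1-\overline{\psi(e)}\zeta},\qquad V_n\check V_n=|V_n|^2\,\overline{\Phi_n}\ \text{ on }\mathbb T.\tag{5}$$

Under (N), the points $\psi(e)$ stay in a compact subset of $\mathbb D$. So on a fixed disk $|\zeta|\le1+\varepsilon$,
$$|\Phi_n|=\prod_e\Big|1+\frac{(\psi(\Delta_ne)-\psi(\bar e))\zeta}{1-\psi(\Delta_ne)\zeta}\Big|\le C .$$
The same bound holds for $1/\Phi_n=\Phi_n^\#$. By (5), $r_n\to0$ geometrically on compact subsets of $\mathbb D$.

## 3. The limit theorem

**Proposition 1.** *Assume* (H) *and* (N)*. Let $w_n$ be holomorphic on a fixed neighbourhood of $K$ and converge uniformly there to a zero-free function $w_\infty$. Let $q_n\not\equiv0$ be polynomials of degree at most $n$, and let $R_n$ be holomorphic in $\Omega_f$. Suppose that*
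$$R_n=O(z^{-n-1})\text{ at }\infty,\qquad R_n-q_nw_nf/v_n\ \text{ extends holomorphically across }K.\tag{6}$$
*Put $S=S[w_\infty\dot\mu]$. Then there are constants $\gamma_n\ne0$ such that, locally uniformly in $\Omega_f$,*
$$\frac{v_nR_n}{q_n}=(2+o(1))\frac{S^2r_n}{y\,r^2},\qquad q_nR_n=(1+o(1))\frac{\gamma_n}y .\tag{7}$$
*For large $n$ the function $Qq_nR_n$ has no zeros on $Z$, and the zeros of $q_n$ behave as in Theorem* A(b)*.*

Theorem A is the case $w_n=1$, $R_n=(q_nf-p_n)/v_n$.

*Proof.* After rescaling $v_n$ and $R_n$, we may assume $v_n=V_n\check V_n$. Define
$$A_n=\zeta^nq_n/V_n,\qquad B_n=\tfrac12\,\zeta^{-n}V_n\,yQR_n .$$
Then $A_n$ is holomorphic on $\overline{\mathbb D}$, the function $\zeta^mB_n$ is holomorphic in $\mathbb D$, and
$$\frac{v_nR_n}{q_n}=\frac{2r_nB_n}{yQA_n},\qquad q_nR_n=\frac{2A_nB_n}{yQ}.\tag{8}$$
We may still multiply the pair $(q_n,R_n)$ by a constant. With $S_0=S[|\dot\mu|]$, normalize it by $\|A_nS_0\|_2=1$.

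**Step 1. Exact identities.** Put $h_n=Qq_nw_n\dot\mu/v_n$. Then
$$Q(z)R_n(z)=\int\frac{h_n(t)}{z-t}\,d\omega(t).\tag{9}$$
Indeed, $\int\frac{x(z)-x(t)}{z-t}d\mu(t)$ is holomorphic near $I$ whenever $x$ is. So by (6) the difference of the two sides of (9) is entire, and it vanishes at infinity.

By (3) and (9), $yQR_n=\sum_j\langle\zeta^jh_n\rangle\zeta^{|j|}$. Checking monomials, we find that every Laurent polynomial $\Lambda$ satisfies
$$\langle\Lambda h_n\rangle=\tfrac12\big[(\Lambda+\check\Lambda)\,yQR_n\big]_0 .\tag{10}$$
The choice $\Lambda=\zeta^{n+j}\check V_n$ gives the key identity
$$\langle\zeta^jA_nQw_n\dot\mu\rangle=[B_n]_j+[r_nB_n]_{-j},\qquad j\in\mathbb Z.\tag{11}$$
Near $Z$, multiplying the holomorphic function in (6) by $Q\zeta^n\check V_n$ gives
$$Pw_nA_n\equiv2r_nB_n/y\pmod Q.\tag{12}$$

**Step 2. Compactness.** By the Cauchy–Schwarz inequality, the left side of (11) is bounded uniformly in $j$ and $n$. The last term of (11) vanishes for $j>m$. For $|j|\le m$ it is $o(1)\max_{|i|\le m}|[B_n]_i|$, because each Taylor coefficient of $r_n$ tends to zero. Absorbing this term, we get $|[B_n]_j|\le C$ for all $j$.

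Thus every subsequence has a further subsequence along which

- $\zeta^mB_n\to\zeta^mB$ locally uniformly in $\mathbb D$;
- $A_nS_0\to AS_0$ weakly in $H^2$, so that $A_n\to A$ locally uniformly in $\mathbb D$;
- $\Phi_n\to\Phi$ uniformly on $\overline{\mathbb D}$, with $\Phi$ zero-free.

Since $Qw_n\dot\mu/S_0$ converges in $L^2$, the limit of (11) is $\langle\zeta^jAQw_\infty\dot\mu\rangle=[B]_j$ for all $j$. The function $AQw_\infty\dot\mu$ is integrable, so this means that
$$\zeta^mB\in H^1,\qquad \check B=AQw_\infty\dot\mu\quad\text{on }\mathbb T.\tag{13}$$

**Step 3. The limit is not zero.** By (5), $\overline{\Phi_n}/|\Phi_n|=v_n/|v_n|$ on $\mathbb T$. Hence the phase of $Qw_\infty e^{i\theta}/\overline\Phi$ is a continuous function of $t=J(\zeta)\in I$. By the Weierstrass theorem there is a polynomial $T(t)$ such that, for large $n$ in the subsequence,
$$\operatorname{Re}\big(TQw_ne^{i\theta}/\overline{\Phi_n}\big)\ge1\quad\text{on }\mathbb T .$$
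On $\mathbb T$ we have $Tq_n^\#h_n=|A_nS_0|^2\,TQw_ne^{i\theta}/\overline{\Phi_n}$. So (10), with $\Lambda=Tq_n^\#$, gives
$$1\le|\langle Tq_n^\#h_n\rangle|=2\,\big|[T\Phi_nA_n^\#B_n]_0\big| .$$
The last coefficient is a mean over $|\zeta|=1/2$, and it would tend to zero if $A\equiv0$. Hence $A\not\equiv0$.

**Step 4. Identification of the limit.** Let $G=AUS$. It lies in $H^1$, since $AS_0$ and $S/S_0=S[w_\infty e^{i\theta}]$ lie in $H^2$. By (4) and (13),
$$\kappa_0\,\zeta^m\check G=\frac{\zeta^mB}{US}\quad\text{on }\mathbb T .$$
The right side lies in $H^1$ by Smirnov's theorem. So $G$ has only the frequencies $0,\dots,m$, and it is a polynomial of degree at most $m$.

Letting $n\to\infty$ in (12) shows that $G$ vanishes at the $m$ points $\psi(\eta)$, counted with multiplicity. Therefore $G=\lambda\zeta^m\check U$, and $\lambda\ne0$ by Step 3. Together with (13) this gives
$$A=\lambda r/S,\qquad B=\lambda QS/r .$$

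In particular, every subsequential limit has $A(0)\ne0$. We may therefore renormalize so that $A_n=r/S$ at $\zeta=0$. Then the whole sequence converges:
$$A_n\to r/S,\qquad \zeta^mB_n\to\zeta^mQS/r\qquad\text{locally uniformly in }\mathbb D.\tag{14}$$
Now (7) follows from (8). Since $A_n(0)\ne0$, we have $\deg q_n=n$. Hurwitz's theorem gives the number of zeros near each $\eta$ and shows that the other zeros tend to $I$. On $Z$ we have $B_n\ne0$ by (14), and then $A_n\ne0$ by (12). Thus $Qq_nR_n\ne0$ on $Z$.

**Step 5. The zeros near a pole.** We work in the variable $z$ near a zero $\eta$ of $Q$ of multiplicity $k$. Let $\pi_n=\prod_{j=1}^k(z-\eta_{j,n})$. By (14) and the maximum principle, the functions
$$\Gamma_n=-\frac{2B_n\pi_n}{yPw_nA_n}$$
converge uniformly near $\eta$ to a zero-free function $\Gamma$. By (12), $(z-\eta)^k-\pi_n$ is the Taylor polynomial of degree $k-1$ of $r_n\Gamma_n$ at $\eta$.

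Choose $\epsilon_n$ with $\epsilon_n^k=\Gamma(\eta)r_n(\eta)$. It is nonzero and tends to zero geometrically. By (N), $|r_n'/r_n|\le Cn$ near $\eta$, so $|r_n\Gamma_n|\le C|\epsilon_n|^k$ for $|z-\eta|\le1/n$. By Cauchy's estimates, the $j$-th Taylor coefficient of $r_n\Gamma_n$ is $O(n^j|\epsilon_n|^k)$. Since $n\epsilon_n\to0$,
$$\epsilon_n^{-k}\pi_n(\eta+\epsilon_nx)\to x^k-1 .$$
This is the formula in Theorem A(b), with $C_\eta=\Gamma(\eta)$. ∎

## 4. Critical points satisfy the hypotheses of Proposition 1

From now on $\mathbb T$ and $\mathbb D$ lie in the $z$-plane, and the hypotheses of Theorem B hold. Put $v_n=\tilde q_n^{\,2}$. The nodes are the points $1/\bar\xi$, each taken twice, where $\xi$ runs over the zeros of $q_n$.

For $x\in H^1$ let $L(x)=\langle zfx\rangle$. Cauchy's formula gives $L(Qx)=\int Qx\,d\mu$. For $x\in H^2$ we have $L(ux)=\langle zx\,\mathcal Hu\rangle$. Fix a polynomial $T$ with $\operatorname{Re}(TQe^{i\theta})\ge1$ on $I$. Since $\|u\|_2\le1$,
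$$\int|u|^2\,d|\mu|\le|L(u\cdot TQu^\#)|\le C\sigma_n.\tag{15}$$
In particular $\sigma_n>0$. We can therefore write $\mathcal Hu=\sigma_ns^\flat$ with $s\in H^2$ and $\|s\|_2=1$. Then
$$L(ux)=\sigma_n\langle\bar sx\rangle,\qquad x\in H^2.\tag{16}$$

**Lemma 2.** *We have $\|f-g_n\|_p=\sigma_n$ and $s=b_na_n$ with $a_n\in H^2$. If $p>2$, then $|a_n|^2=|w_n|^{p'}$ on $\mathbb T$. The function $R_n=\mathcal Hu/\tilde q_n$ extends holomorphically to $\Omega_f$ and satisfies* (6)*. Moreover,*
$$q_nR_n=\sigma_na_n^\flat,\qquad f-g_n=\frac{q_nR_n}{b_n^2w_n}.\tag{17}$$

*Proof.* Put $W=|u|^{p'}$ if $p>2$, and $W=|s|^2$ if $p=2$. The inner product of $\mathcal Hx$ with $\mathcal Hu$ is $\sigma_nL(sx)$. So (1) says that
$$L(sx)=\sigma_n\langle Wx/u\rangle,\qquad x\in H^{p'}.\tag{18}$$
Computing $L(z^jus)$ from (16) and from (18) gives $\langle z^j|s|^2\rangle=\langle z^jW\rangle$ for $j\ge0$. Both functions are real, so $W=|s|^2$. On $\mathbb T$ we have $z(f-g_n)=\sigma_n\bar s/u$, and therefore $\|f-g_n\|_p=\sigma_n$.

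Equation (18) now reads $\langle zg_nsx\rangle=0$, so $g_ns\in H^1$. Thus $s$ vanishes at the poles of $g_n$, with multiplicity. By irreducibility, $b_n$ divides $s$.

For $|z|>1$ we have $\mathcal Hu(z)=\frac1{2\pi i}\oint_{\mathbb T}\frac{(fu)(t)}{z-t}dt$. Shrinking the contour towards $K$ extends $\mathcal Hu$ to $\Omega_f$, and $\mathcal Hu-fu=-\mathbb P_+(fu)$ is holomorphic in $\mathbb D$. This gives the second parts of (6) and (17). Finally, $q_nR_n=b_n\mathcal Hu=\sigma_na_n^\flat$ on $\mathbb T$, and hence outside $\mathbb T$. So $R_n$ is holomorphic there and is $O(z^{-n-1})$. ∎

**Lemma 3.** *Every subsequence of $(w_n)$ has a further subsequence that converges locally uniformly in $\mathbb D$ to a zero-free function.*

*Proof.* We may assume $p>2$. Since $\|w_n\|_{p'}=1$, the family is locally bounded. By Hurwitz's theorem, it suffices to bound $w_n(0)$ from below along a further subsequence.

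The outer factor of $a_n$ is $w_n^{p'/2}$, and $p'\ge2$. So $|s|\le|b_n||w_n|^{p'/2}\le C|u|$ on $I$. Let $F_n=|Qs|^2$ on $\mathbb T$, and let $\delta=\max(|c|,|d|)<1$. For $j\ge m$, (16) and (15) give
$$|\langle z^jF_n\rangle|=\sigma_n^{-1}\Big|\int t^{j-m}\tilde QQ\,us\,d\mu\Big|\le C\delta^j .$$
Also $F_n\ge0$ and $C^{-1}\le\langle F_n\rangle\le C$. So the $F_n$ extend to a locally bounded family of holomorphic functions on $\delta<|z|<1/\delta$, and a subsequence converges to some $F\not\equiv0$.

Choose $1<t_1<t_2<1/\delta$ so that $F$ has no zeros on $|z|=t_1$. The mean of $\log|F_n|$ over $|z|=t$ is convex in $\log t$. Along the subsequence it is bounded below at $t_1$ and bounded above at $t_2$. Hence it is bounded below at $t=1$, where it equals $\langle\log|Q|^2\rangle+p'\log w_n(0)$. ∎

The next lemma is the only place where bounded variation is used.

**Lemma 4.** *If $w_n$ converges locally uniformly in $\mathbb D$ to a zero-free function, then the nodes satisfy* (N)*.*

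*Proof.* The nodes lie outside $\overline{\mathbb D}$, and $\psi(1/z)$ is Lipschitz on $\overline{\mathbb D}$. Taking $\Delta_n$ to be the identity, it suffices to show that $\sum|\operatorname{Im}\xi|\le C$, where the sum is over the zeros of $q_n$.

Formula (9) used only (6). Expanding it at infinity gives $\int t^jh_n\,d\omega=0$ for $0\le j<n-m$. Let $q_n^\circ$ be the monic factor of $q_n$ containing its real zeros, and let $\nu=\deg q_n^\circ$. Then $h_n$ equals $q_n^\circ e^{i\vartheta}$ times an almost everywhere positive function, where
$$\vartheta(t)=\theta+\arg(Qw_n)+\sum_{\xi\notin\mathbb R}\arg\frac{t-\xi}{(1-\bar\xi t)^2}$$
is continuous on $I$.

For each real $\beta$, the function $q_n^\circ\sin(\vartheta-\beta)$ is thus orthogonal, with a positive weight, to all polynomials of degree less than $n-m$. So it has at least $n-m$ distinct zeros in $I$. Hence $\vartheta\equiv\beta\pmod\pi$ at no fewer than $n-m-\nu$ points. Banach's formula gives
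$$\operatorname{Var}\vartheta\ge(n-m-\nu)\pi .$$

Since $|t-\xi|\le|1-\bar\xi t|$ on $I$, the term of $\vartheta$ belonging to $\xi$ has variation
$$\int_I\Big|\frac{\operatorname{Im}\xi}{|t-\xi|^2}-\frac{2\operatorname{Im}\xi}{|1-\bar\xi t|^2}\Big|dt\le\int_{-1}^1\frac{|\operatorname{Im}\xi|\,dt}{|t-\xi|^2}\le\pi-\int_{|t|>1}\frac{|\operatorname{Im}\xi|\,dt}{(|t|+1)^2}=\pi-|\operatorname{Im}\xi| .$$
The variation of $\theta+\arg(Qw_n)$ is bounded uniformly in $n$. So $\operatorname{Var}\vartheta\le C+(n-\nu)\pi-\sum|\operatorname{Im}\xi|$. The two bounds give $\sum|\operatorname{Im}\xi|\le C+m\pi$. ∎

## 5. Proof of Theorem B

### The outer factors

By Lemmas 2–4, every subsequence has a further subsequence to which Proposition 1 applies. Along it, $Y_n=q_nR_n/\gamma_n$ satisfies $yY_n\to1$ locally uniformly in $\Omega_f$. Taking $L^2(\mathbb T)$ norms in (17) gives
$$|\gamma_n|/\sigma_n\to\tau.\tag{19}$$

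Let $\ell_n/Q$ be the sum of the principal parts of $Y_n$ on $Z$. The polynomial $\ell_n$ is coprime with $Q$, because $QY_n\ne0$ on $Z$. Integration over small circles around $Z$ shows that $\ell_n\to0$. By the maximum principle,
$$Y_n=\frac{1+o(1)}y+\frac{\ell_n}Q\ \text{ in }\Omega,\qquad\text{so}\qquad Y_n^\flat=\frac{1+o(1)}{\tilde y}+\frac{z^{m}\ell_n^\flat}{\tilde Q}\ \text{ in }\Omega^*,$$
with $o(1)$ locally uniform.

Hence $a_n=\bar\gamma_nY_n^\flat/\sigma_n$ is holomorphic and zero-free on $\overline{\mathbb D}$, and so it is outer. If $p>2$, Lemma 2 gives $w_n^{p'/2}=t_nY_n^\flat$ with constants $t_n$, and $|t_n|\to\tau$ by (19). Since $w_n(0)>0$ and $Y_n^\flat(0)\to1$, we get $t_n\to\tau$.

So $w_n\to w$ uniformly on $\overline{\mathbb D}$ along the subsequence. This limit does not depend on the subsequence, so the whole sequence converges. Proposition 1 and the argument just given therefore apply to the whole sequence, with $S=S[w\dot\mu]$. This proves (a).

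### The function $D$

Call $X$ *odd* if it is holomorphic near $\overline{\mathbb D}\setminus I$, is continuous up to both sides of $I$, and satisfies $X_++X_-=0$. Since $\varphi_+\varphi_-=\rho^2$, its Laurent series in $\varphi$ has the form
$$X=\sum_{k\ge1}x_k\big(\varphi^k-(\rho^2/\varphi)^k\big),\qquad\text{so}\qquad \operatorname{Re}X=\operatorname{Re}\sum_{k\ge1}(x_k-\rho^{2k}\bar x_k)\varphi^k\ \text{ on }\mathbb T.\tag{20}$$
The real-linear maps $x\mapsto x-\rho^{2k}\bar x$ have inverses of norm at most $(1-\rho^2)^{-1}$. Hence every real-analytic real function on $\mathbb T$ is a constant plus the real part of an odd function.

Put $h=b^2w\dot\mu$. Write $\log|S[h]|=\beta+\operatorname{Re}X$ on $\mathbb T$, with $\beta$ constant and $X$ odd. Define
$$D=\kappa\,S[h]\,e^{-X},\qquad\mathcal M=\kappa^{-2},$$
where $|\kappa|=e^{-\beta}$ and $\arg\kappa$ is chosen so that $\langle\log D\rangle=0$. Then $\log D$ is single-valued, $|D|=1$ on $\mathbb T$, and $D$ extends by reflection to $\Omega\cap\Omega^*$. Formula (4) gives $\mathcal MD_+D_-=h$. It also gives the bounds on $|D_\pm|^2/|\dot\mu|$ when $\theta$ is Dini-continuous.

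To compute $|\mathcal M|=e^{2\beta}$, take real parts in
$$\frac1{2\pi}\int_{\mathbb T}2\log S[h]\,|d\varphi|=\int\log h\,d\omega_G .$$
When $\log h$ is a polynomial, this identity follows from (4) by moving the contour from $|\varphi|=1$ to $|\varphi|=\rho$. It extends by density, since both sides are continuous in $\log h\in L^1(\omega)$. (The density $d\omega_G/d\omega$ is bounded, because $\varphi\circ J$ extends analytically across $|\zeta|=1$.) This proves (2).

### Parts (b), (c) and (d)

Let $\chi=bS/D=be^X/(\kappa S[b^2])$. This function is continuous up to both sides of $I$, and $\chi_+\chi_-=\mathcal M$. Put
$$\Theta_n=\frac{b\varphi^N}{b_nD},\qquad E_n=\frac1{\mathcal M}\Big(\frac\chi r\Big)^2\Big(\frac\varphi\rho\Big)^{2N}r_n,\qquad\lambda_n=\frac{2\mathcal M\rho^{2N}}{\gamma_n}.$$
Dividing the two formulas in (7) gives $b_n^2=(1+o(1))\gamma_nr^2/(2S^2r_n)$. Equivalently,
$$\Theta_n^2=(1+o(1))\lambda_nE_n\qquad\text{locally uniformly in }\overline{\mathbb D}\setminus K.\tag{21}$$

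The zeros of $b$ and $r$ cancel, so $E_n$ is holomorphic and zero-free near $\overline{\mathbb D}\setminus I$. It satisfies $E_{n+}E_{n-}=1$ on $I$, and $E_n(d)=1$ because $r_n(d)=1$. On $\mathbb T$, the function $\Theta_n$ has modulus one and winding number $m+N-n=0$. By (21), $E_n$ also has winding number zero. So the branch of $\log E_n$ that vanishes at $d$ is odd, and
$$\log|\lambda_n|+\operatorname{Re}\log E_n\to0\quad\text{uniformly on }\mathbb T .$$
Apply (20) to $\log E_n$. Parseval's identity in the variable $\varphi$ gives $|\lambda_n|\to1$ and $\sum_k|x_k|^2\to0$. Hence
$$E_n\to1\qquad\text{locally uniformly in }\mathbb D\setminus I.\tag{22}$$

By (21) and (22), $\log|\Theta_n|\to0$ locally uniformly in $\mathbb D\setminus K$. The zeros of $q_n$ tend to $K$, so reflection and the maximum principle extend this convergence to the connected set $\Omega_f\cap\Omega_f^*$. Thus $(\Theta_n)$ is normal there, and its limits are unimodular constants.

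Each of $b/z^m$, $b_n/z^n$, $\varphi/z$ and $D$ has a continuous logarithm on $\mathbb T$ with mean zero. For $b_n/z^n=\overline{\tilde q_n}/\tilde q_n$ this follows from $\tilde q_n(0)=1$, and likewise for $b/z^m$. For $\varphi/z$ it follows from conjugate symmetry and $\varphi(1)=1$. For $D$ it is the normalization. So $\Theta_n$ has such a logarithm too, and the only possible limit is $1$. This proves (b).

Now (21) and (22) give $\lambda_n\to1$, that is,
$$\gamma_n=(2\mathcal M+o(1))\rho^{2N}.$$
With (19), this gives the formula for $\sigma_n$. By (17) and (7),
$$f-g_n=(1+o(1))\frac{\gamma_n}{y\,b_n^2\,w},$$
and substituting (b) completes the proof of (c).

Finally, (22) at $z=\eta$ shows that $r_n(\eta)$ is asymptotic to a nonzero constant times $(\rho/\varphi(\eta))^{2N}$. So (d) follows from Proposition 1. ∎
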